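\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{ex*}{Example}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the upper and lower bound theorems\\ for graph-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchstaber and Volodin found sharp bounds for the $\gamma$-vectors of graph-associahedra of connected graphs, Hamiltonian graphs and trees. Their proof rests on Volodin's theory of shavings of flag nestohedra. We give a short proof that starts from the definition of a graph-associahedron as a Minkowski sum. A single induction turns Postnikov's recurrence for face numbers into a formula for the change of the $\gamma$-polynomial when an edge is removed from the graph. This formula gives nonnegativity, monotonicity and all the bounds. No shavings, nested sets or flag nestohedra are needed.
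\end{abstract}

\section{Introduction}

The $h$-vector of a Delzant polytope lists the even Betti numbers of its toric manifold (see \cite{BP}), so bounds for face numbers in a family of such polytopes are also bounds for Betti numbers. A well-studied family is formed by the graph-associahedra $P_\Gamma$ of Carr and Devadoss \cite{CD}. They belong to the larger class of nestohedra (see \cite{FS}, \cite{P}, \cite{PRW}). Paths, cycles, complete graphs and stars give the associahedra $As^n$, cyclohedra $Cy^n$, permutohedra $Pe^n$ and stellohedra $St^n$.

It is best to bound the $\gamma$-vector, introduced by Gal \cite{G}, because bounds for the $g$-, $h$- and $f$-vectors then follow. The goal of this paper is a simple proof of the main result of Buchstaber and Volodin \cite{BV1} (see also \cite{BV2}).

\begin{thm*}
Let $\Gamma$ be a graph on $n+1$ nodes. For all $i$ the following bounds hold, and each of them is attained:
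\begin{enumerate}
\item[1)] $\gamma_i(As^n)\leq\gamma_i(P_\Gamma)\leq\gamma_i(Pe^n)$ if $\Gamma$ is connected;
\item[2)] $\gamma_i(Cy^n)\leq\gamma_i(P_\Gamma)\leq\gamma_i(Pe^n)$ if $\Gamma$ is Hamiltonian;
\item[3)] $\gamma_i(As^n)\leq\gamma_i(P_\Gamma)\leq\gamma_i(St^n)$ if $\Gamma$ is a tree.
\end{enumerate}
\end{thm*}

The difficulty in \cite{BV1} is concentrated in two theorems of Volodin \cite{V}: the $\gamma$-vector of a flag nestohedron is nonnegative, and it grows with the building set. Their proofs use the description of faces by nested sets, the shaving theorem of Feichtner and M\"uller \cite{FM}, and a reordering of the shavings after which only faces of codimension 2 are cut off. The bounds for trees also use Erokhovets' substitution of building sets. The intermediate polytopes are in general not graph-associahedra.

Aisbett \cite{A} refined part 3) by proving \cite[Conjecture 14.1]{PRW}, again on the basis of Volodin's theorems. Nonnegativity has recently been extended to Chow polynomials of flag built matroids \cite{CFL}, and the preprint \cite{Ch} announces it for all flag spheres. None of these results is used here.

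We replace the shaving machinery by one identity for graphs. For an edge $e$ of $\Gamma$,
\[
\gamma(\Gamma)=\gamma(\Gamma-e)+\tau\sum_S\gamma\big((\Gamma-e)|_S\big)\,\gamma(\Gamma/S),
\]
where $S$ runs over the connected sets of nodes, other than components of $\Gamma$, that become disconnected when $e$ is removed. The identity was suggested by Volodin's formula for a single shaving, in the form given in \cite[Lemma 3.3]{A}, and it can also be obtained by adding up such shavings. Its case of a pendant edge is contained in \cite[Construction 1]{BV1}. Our contribution is its direct derivation (Proposition \ref{edge}) from Postnikov's recurrence \cite[Theorem 7.11]{P}, which to our knowledge is new. We also prove that recurrence, in one paragraph. Lemma \ref{ghf} and the final comparison of a tree with the path and the star follow \cite{BV1}, and are proved in full. Volodin's theorems for flag nestohedra that do not come from graphs are not treated here.

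\section{Face polynomials}

Let $P$ be a $d$-dimensional polytope with $f_i$ faces of dimension $i$, $0\le i\le d$. Its $h$-polynomial is
\[
h(P)=\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_i(t-1)^i .
\]
If $P$ is simple, then $h_i=h_{d-i}$ by the Dehn--Sommerville equations (see \cite{Zi}). Hence there is a unique polynomial $\gamma(P)=\sum_{i\le d/2}\gamma_i\tau^i$ such that
\[
h(P)=(1+t)^d\,\gamma(P),\qquad\text{where }\tau=\frac{t}{(1+t)^2}.
\]
The $g$-vector has entries $g_0=1$ and $g_i=h_i-h_{i-1}$ for $1\le i\le d/2$. Both $h$ and $\gamma$ are multiplicative under products of polytopes. Inequalities between polynomials or vectors are understood coefficientwise.

\begin{lem}\label{ghf}
If $P_1,P_2$ are simple $d$-polytopes and $\gamma(P_1)\le\gamma(P_2)$, then the same inequality holds for their $g$-, $h$- and $f$-vectors.
\end{lem}
\begin{proof}
We have $h_k=\sum_i\binom{d-2i}{k-i}\gamma_i$ and $f_k=\sum_i\binom ik h_i$. For $k\le d/2$ the coefficient of $\gamma_i$ in $g_k$ is $\binom{d-2i}{k-i}-\binom{d-2i}{k-i-1}$, which is nonnegative because $k-i\le(d-2i)/2$.
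\end{proof}

\section{Graph-associahedra}

Graphs are finite and have no loops or multiple edges. They may be disconnected or empty. For a graph $\Gamma$ on the node set $V$, we write $c(\Gamma)$ for the number of components and $\Gamma|_U$ for the subgraph induced on $U\subseteq V$. Components are identified with their node sets.

\begin{defn}
Let $B(\Gamma)$ be the family of nonempty sets $S\subseteq V$ such that $\Gamma|_S$ is connected. The \emph{graph-associahedron} of $\Gamma$ is the Minkowski sum
\[
P_\Gamma=\sum_{S\in B(\Gamma)}\Delta^S\subset\mathbb R^V,\qquad \Delta^S=\conv\{e_i\colon i\in S\},
\]
where $e_i$ are the basis vectors. We abbreviate $h(P_\Gamma)$ and $\gamma(P_\Gamma)$ to $h(\Gamma)$ and $\gamma(\Gamma)$.
\end{defn}

By definition $P_\Gamma$ is the product of the graph-associahedra of the components of $\Gamma$. It is a point if $\Gamma$ has no edges. It is a simple polytope of dimension $|V|-c(\Gamma)$ (see \cite[Theorem 7.4]{P}); simplicity is needed only for $\gamma(\Gamma)$ to be defined.

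\begin{ex*}
The polytopes $As^n$, $Cy^n$, $Pe^n$ and $St^n$ are the graph-associahedra of the path, the cycle ($n\ge2$), the complete graph and the star on $n+1$ nodes.
\end{ex*}

\begin{defn}[cf. \cite{CD}]
For $S\in B(\Gamma)$, the \emph{contraction} $\Gamma/S$ is the graph on $V\setminus S$ in which two nodes are adjacent if they are adjacent in $\Gamma$ or if each of them has a neighbour in $S$.
\end{defn}

Contraction has two elementary properties:
\begin{enumerate}
\item[(a)] $(\Gamma|_U)/S=(\Gamma/S)|_{U\setminus S}$ whenever $S\subseteq U$;
\item[(b)] $c(\Gamma/S)=c(\Gamma)-1$ if $S$ is a component of $\Gamma$, and $c(\Gamma/S)=c(\Gamma)$ otherwise.
\end{enumerate}
Property (a) is immediate from the definition. Property (b) holds because $\Gamma|_S$ is connected, so two nodes outside $S$ are joined by a path in $\Gamma/S$ exactly when they are joined by a path in $\Gamma$.

\section{Technique}

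\subsection{Summation over induced subgraphs}

We use Postnikov's recurrence in a form that also covers disconnected graphs.

\begin{prop}[cf. {\cite[Theorem 7.11]{P}}]\label{sum}
For every graph $\Gamma$ on $V$,
\[
\sum_{U\subseteq V}(t-1)^{|V\setminus U|}\,h(\Gamma|_U)=t^{c(\Gamma)}h(\Gamma).
\]
\end{prop}
\begin{proof}
Both sides are multiplicative under disjoint unions and equal $1$ for the empty graph, so we may assume that $\Gamma$ is connected. Write $Q^w$ for the face of a polytope $Q$ on which $\langle w,\cdot\rangle$ is maximal. Recall that $(\sum_j Q_j)^w=\sum_j Q_j^w$. This face determines each $Q_j^w$, namely as the set of $x_j\in Q_j$ that occur in decompositions $\sum_j x_j$ of its points.

Given $w\in\mathbb R^V$, let $M$ be the set of nodes where $w$ takes its largest value, and put $U=V\setminus M$. If $S\in B(\Gamma)$ meets $M$, then $(\Delta^S)^w=\Delta^{S\cap M}$. The other sets $S$ form $B(\Gamma|_U)$. Thus
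\[
(P_\Gamma)^w=\Big(\sum_{S\in B(\Gamma),\ S\cap M\ne\emptyset}\Delta^{S\cap M}\Big)\times (P_{\Gamma|_U})^{w|_U}\ \subset\ \mathbb R^M\times\mathbb R^U .
\]
The first factor depends only on $M$. Its dimension is $|M|-1$, since it has the summand $\Delta^M$ (from $S=V$) and the sum of coordinates is constant on it. The face determines $(\Delta^V)^w=\Delta^M$, hence $U$ and the second factor. Every $U\subsetneq V$ and every $w|_U$ can occur. So the faces of $P_\Gamma$ correspond bijectively to pairs consisting of a set $U\subsetneq V$ and a face of $P_{\Gamma|_U}$, and
\[
h(\Gamma)=\sum_{U\subsetneq V}(t-1)^{|V\setminus U|-1}\,h(\Gamma|_U).
\]
Multiply by $t-1$ and add $h(\Gamma)$ to both sides.
\end{proof}

\subsection{Removing an edge}

Let $e$ be an edge of $\Gamma$, let $\Gamma'=\Gamma-e$ be the graph on $V$ with this edge removed, and put $\mathcal S=B(\Gamma)\setminus B(\Gamma')$. Every $S\in\mathcal S$ contains both ends of $e$, and $\Gamma'|_S$ has two components. The edge $e$ is a \emph{bridge} if $c(\Gamma')=c(\Gamma)+1$. In that case exactly one component $K$ of $\Gamma$ belongs to $\mathcal S$, the one containing $e$. Since $\Gamma'$ is the disjoint union of $\Gamma'|_K$ and $\Gamma/K$, we then have
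\begin{equation}\label{bridge}
h(\Gamma'|_K)\,h(\Gamma/K)=h(\Gamma').
\end{equation}
If $e$ is not a bridge, then $c(\Gamma')=c(\Gamma)$ and no component of $\Gamma$ belongs to $\mathcal S$.

\begin{prop}\label{edge}
For every graph $\Gamma$ and every edge $e$ of $\Gamma$,
\[
h(\Gamma)=h(\Gamma')+t\sum_{S\in\mathcal S}h(\Gamma'|_S)\,h(\Gamma/S).
\]
\end{prop}
\begin{proof}
We use induction on $|V|$. For $U\subseteq V$ put
\[
D(U)=h(\Gamma|_U)-h(\Gamma'|_U)-t\sum_{S\in\mathcal S,\ S\subseteq U}h(\Gamma'|_S)\,h\big((\Gamma/S)|_{U\setminus S}\big).
\]
We must show that $D(V)=0$. For $U\neq V$ we have $D(U)=0$. This is trivial if $U$ misses an end of $e$, and otherwise, by (a), it is the inductive assumption for $\Gamma|_U$. Hence $D(V)=\sum_{U\subseteq V}(t-1)^{|V\setminus U|}D(U)$. Applying Proposition \ref{sum} to $\Gamma$, to $\Gamma'$ and to each $\Gamma/S$, we get
\begin{equation}\label{D}
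D(V)=t^{c(\Gamma)}h(\Gamma)-t^{c(\Gamma')}h(\Gamma')-t\sum_{S\in\mathcal S}t^{c(\Gamma/S)}h(\Gamma'|_S)\,h(\Gamma/S).
\end{equation}

Let $c=c(\Gamma)\ge1$. We claim that the right side of \eqref{D} equals $t^cD(V)$. If $e$ is not a bridge, this is clear, because by (b) all the exponents equal $c$. If $e$ is a bridge, only two exponents differ from $c$, namely $c(\Gamma')=c+1$ and $c(\Gamma/K)=c-1$. By \eqref{bridge}, the two corresponding terms of \eqref{D} are $-t^{c+1}h(\Gamma')$ and $-t^{c}h(\Gamma')$. In $t^cD(V)$ the same two terms appear in the opposite order. So in both cases $D(V)=t^cD(V)$, and therefore $D(V)=0$.
\end{proof}

\section{Inductive formulas}

\subsection{Arbitrary graphs}

\begin{thm}\label{formula}
Let $e$ be an edge of $\Gamma$, and let $\mathcal S^\circ$ consist of the sets in $\mathcal S$ that are not components of $\Gamma$. Then
\begin{equation}\label{gamma}
\gamma(\Gamma)=\gamma(\Gamma')+\tau\sum_{S\in\mathcal S^\circ}\gamma(\Gamma'|_S)\,\gamma(\Gamma/S).
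\end{equation}
\end{thm}
\begin{proof}
Divide the identity of Proposition \ref{edge} by $(1+t)^d$, where $d=|V|-c(\Gamma)$. For $S\in\mathcal S^\circ$, the dimensions of $P_{\Gamma'|_S}$ and $P_{\Gamma/S}$ are $|S|-2$ and $d-|S|$. They add up to $d-2$, so the term of $S$ becomes $\tau\gamma(\Gamma'|_S)\gamma(\Gamma/S)$. If $e$ is not a bridge, what remains is $h(\Gamma')$, and $\dim P_{\Gamma'}=d$. If $e$ is a bridge, what remains is $(1+t)h(\Gamma')$ by \eqref{bridge}, and $\dim P_{\Gamma'}=d-1$. In both cases the division gives $\gamma(\Gamma')$.
\end{proof}

We recover Volodin's theorems for graphs.

\begin{cor}\label{mono}
For every graph $\Gamma$ we have $\gamma(\Gamma)\ge0$, and removing edges does not increase $\gamma(\Gamma)$.
\end{cor}
\begin{proof}
A graph without edges has $\gamma=1$. Each graph on the right side of \eqref{gamma} has fewer nodes than $\Gamma$, or the same nodes and fewer edges. So $\gamma(\Gamma)\ge0$ by induction, and then \eqref{gamma} gives $\gamma(\Gamma)\ge\gamma(\Gamma')$.
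\end{proof}

\begin{ex*}
For the cycle $1234$ and $e=14$, the family $\mathcal S^\circ$ consists of $\{1,4\}$, $\{1,2,4\}$ and $\{1,3,4\}$. Each contributes $\tau$, so $\gamma(Cy^3)=\gamma(As^3)+3\tau=1+6\tau$.
\end{ex*}

\subsection{Trees}

Let $T$ be a tree on $n+1\ge2$ nodes, let $v$ be a leaf with neighbour $u$, and let $T-v$ be the tree with $v$ deleted. Denote by $\mathcal A_k$ the family of $k$-element sets in $B(T-v)$ that contain $u$. For $e=uv$, the family $\mathcal S^\circ$ consists of the sets $A\cup\{v\}$ with $A\in\mathcal A_k$ and $1\le k\le n-1$. An isolated node does not affect $\gamma$, so \eqref{gamma} reads
\begin{equation}\label{tree}
\gamma(T)=\gamma(T-v)+\tau\sum_{k=1}^{n-1}\ \sum_{A\in\mathcal A_k}\gamma(T|_A)\,\gamma\big(T/(A\cup\{v\})\big).
\end{equation}
Here $T|_A$ is a tree on $k$ nodes, and $T/(A\cup\{v\})$ is a connected graph on $n-k$ nodes. Moreover,
\begin{equation}\label{count}
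1\le|\mathcal A_k|\le\binom{n-1}{k-1}.
\end{equation}
Indeed, a connected set can be grown from $u$ one node at a time, and $A$ is determined by its $k-1$ nodes other than $u$.

\subsection{Associahedra and stellohedra}

If $T$ is a path, then $|\mathcal A_k|=1$ and all graphs in \eqref{tree} are paths. If $T$ is a star with centre $u$, then $|\mathcal A_k|=\binom{n-1}{k-1}$, the graphs $T-v$ and $T|_A$ are stars, and the contractions are complete graphs. Thus
\begin{align}
\gamma(As^n)&=\gamma(As^{n-1})+\tau\sum_{k=1}^{n-1}\gamma(As^{k-1})\,\gamma(As^{n-k-1}),\label{as}\\
\gamma(St^n)&=\gamma(St^{n-1})+\tau\sum_{k=1}^{n-1}\binom{n-1}{k-1}\gamma(St^{k-1})\,\gamma(Pe^{n-k-1}).\label{st}
\end{align}

\section{Bounds of face polynomials}

The following statement contains the theorem from the introduction.

\begin{thm}
Let $\Gamma$ be a graph on $n+1$ nodes, and let $\varphi$ be any of the vectors $\gamma$, $g$, $h$, $f$. Then
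\begin{enumerate}
\item[1)] $\varphi(As^n)\le\varphi(P_\Gamma)\le\varphi(Pe^n)$ if $\Gamma$ is connected;
\item[2)] $\varphi(Cy^n)\le\varphi(P_\Gamma)\le\varphi(Pe^n)$ if $\Gamma$ is Hamiltonian;
\item[3)] $\varphi(As^n)\le\varphi(P_\Gamma)\le\varphi(St^n)$ if $\Gamma$ is a tree.
\end{enumerate}
Each bound is attained in the corresponding class.
\end{thm}
\begin{proof}
By Lemma \ref{ghf} it suffices to treat $\varphi=\gamma$. Every graph is obtained from the complete graph by removing edges, and removing edges from a Hamiltonian graph leaves a cycle through all nodes. So Corollary \ref{mono} gives part 2) and the upper bound in part 1).

We prove part 3) and the lower bound in part 1) together, by induction on $n$. For $n=0$ all the polytopes are points. Let $n\ge1$. A connected graph has a spanning tree, so by Corollary \ref{mono} it is enough to prove part 3) for a tree $T$. The inductive assumption and the upper bound in part 1) estimate the terms of \eqref{tree}:
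\begin{gather*}
\gamma(As^{n-1})\le\gamma(T-v)\le\gamma(St^{n-1}),\\
\gamma(As^{k-1})\,\gamma(As^{n-k-1})\le\gamma(T|_A)\,\gamma\big(T/(A\cup\{v\})\big)\le\gamma(St^{k-1})\,\gamma(Pe^{n-k-1}).
\end{gather*}
Multiplying the inequalities for the two factors is legitimate because all these polynomials are nonnegative. By \eqref{count}, the right side of \eqref{tree} therefore lies between the right sides of \eqref{as} and \eqref{st}. Hence $\gamma(As^n)\le\gamma(T)\le\gamma(St^n)$.

Finally, paths and stars are trees, and for $n\ge2$ cycles and complete graphs are Hamiltonian. So all the bounds are attained.
\end{proof}

\begin{rem*}
The proof also shows that each bound for $\gamma_1$ is attained only by the named graph (cf. \cite{BV2}). Since $\gamma_0=1$, every summand in \eqref{gamma} adds $1$ to $\gamma_1$. If $e$ is not a bridge, the pair of its ends belongs to $\mathcal S^\circ$, so removing $e$ strictly decreases $\gamma_1$. This leaves only the bounds for trees. If $T$ is not a star, then $n\ge3$ and $|\mathcal A_2|<n-1$. If $T$ is not a path, take the path from $u$ to the nearest node of degree at least $3$. It can be extended by one node in two ways inside $T-v$, so $|\mathcal A_k|\ge2$ for some $k\le n-1$.
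\end{rem*}

\end{document}
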